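# Scaling limits of periodic copolymers with adsorption from one marked excursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a directed polymer whose monomers carry periodic charges and interact with two solvents and with the interface between them. Caravenna, Giacomin and Zambotti determined its diffusive scaling limits in the localized, critical and strictly delocalized regimes. We give a short proof of their theorem, with the explicit parameters and for both boundary conditions. The idea is to cut the polymer at the ends of the excursion containing a uniformly chosen monomer. For partition functions, this turns an averaged estimate into a pointwise one. For paths, it gives a contraction whose fixed point is the limit. No renewal theorem, theory of random closed sets or tightness criterion is used.

*AMS subject classifications.* 60K35, 60F17, 82B41.

*Key words and phrases.* Copolymer, pinning, scaling limits, skew Brownian bridge, contraction method.

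## 1. Introduction and main result

### 1.1. The model

Let $S$ be a random walk started at $0$, with law $\mathbf P$, whose steps equal $+1,-1,0$ with probabilities $p,p,1-2p$, where $0<p<1/2$. The *charges* $\omega$ are four real sequences $\omega^{(+1)},\omega^{(-1)},\omega^{(0)},\widetilde\omega^{(0)}$ with smallest common period $T$. We write $[n]$ for the class of $n$ in $\mathbb S:=\mathbb Z/T\mathbb Z$. The Hamiltonian is

$$
\mathcal H_N:=\sum_{n=1}^N\Big(\omega^{(+1)}_n\mathbf 1_{\{S_{n-1}+S_n>0\}}+\omega^{(-1)}_n\mathbf 1_{\{S_{n-1}+S_n<0\}}+\widetilde\omega^{(0)}_n\mathbf 1_{\{S_{n-1}=S_n=0\}}+\omega^{(0)}_n\mathbf 1_{\{S_n=0\}}\Big).
$$

The first three terms account for bonds above, below and on the interface, and the last one for contacts. The *free* and *constrained* polymer measures are given by

$$
\frac{d\mathbf P^{\mathrm f}_{N,\omega}}{d\mathbf P}\propto e^{\mathcal H_N},\qquad
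\frac{d\mathbf P^{\mathrm c}_{N,\omega}}{d\mathbf P}\propto e^{\mathcal H_N}\mathbf 1_{\{S_N=0\}}.
$$

After exchanging the two solvents if necessary, we have

$$
h:=\frac1T\sum_{n=1}^T\big(\omega_n^{(+1)}-\omega_n^{(-1)}\big)\ge0 .
$$

### 1.2. The scaling limits

Let $X^N\in C([0,1])$ be the linear interpolation of the values $X^N_{k/N}=S_k/\sqrt{2pN}$. For $a=\mathrm c,\mathrm f$, let $Q^a_{N,\omega}$ be its law under $\mathbf P^a_{N,\omega}$.

We denote by $\beta$, $\mathbf e$ and $\mathbf m$ the Brownian bridge, normalized excursion and meander on $[0,1]$. For $u,v\in[0,1]$ we use the following processes.

- The paths $\mathbf e^{(u)}$ and $\mathbf m^{(u)}$ are $\mathbf e$ and $\mathbf m$ multiplied by an independent sign, which is $+$ with probability $u$.
- The skew bridge $\beta^{(u)}$ is obtained from $|\beta|$ by giving each excursion an independent sign, which is $+$ with probability $u$.
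- With $U$ arcsine distributed and $U,\beta^{(u)},\mathbf m^{(v)}$ independent,
$$
B^{(u,v)}_t:=\begin{cases}\sqrt U\,\beta^{(u)}_{t/U},&t\le U,\\ \sqrt{1-U}\,\mathbf m^{(v)}_{(t-U)/(1-U)},&t>U.\end{cases}\tag{1.1}
$$

The regime is decided by the number $\delta^\omega>0$ defined in (2.1). The probabilities $\mathsf p_{0,\eta}$, $\mathsf q_\eta$ and $\mathsf p$ below are given in (2.4) and (2.5).

**Theorem 1.1** (Caravenna, Giacomin and Zambotti [4, Theorem 1.3]). *Fix $\eta\in\mathbb S$ and let $N\to\infty$ with $[N]=\eta$. The following limits hold weakly on $C([0,1])$.*

1. *If $\delta^\omega<1$, then $Q^{\mathrm c}_{N,\omega}$ tends to the law of $\mathbf e^{(\mathsf p_{0,\eta})}$, and $Q^{\mathrm f}_{N,\omega}$ to the law of $\mathbf m^{(\mathsf q_\eta)}$.*
2. *If $\delta^\omega=1$, then $Q^{\mathrm c}_{N,\omega}$ tends to the law of $\beta^{(\mathsf p)}$, and $Q^{\mathrm f}_{N,\omega}$ to the law of $B^{(\mathsf p,\mathsf q_\eta)}$.*
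3. *If $\delta^\omega>1$, then both measures tend to the point mass at the zero function, with no restriction on $[N]$.*

### 1.3. Earlier work and the present approach

For homogeneous wetting models, results of this kind were proved in [12] and [7]. The proof of Theorem 1.1 in [4] adapts the scheme of [7] to Markov renewal processes, a line continued in [19]. We know of no shorter proof in the literature. Its critical case has five stages:

1. compute the tail of the return time to a given class of $\mathbb S$;
2. apply Doney's infinite mean renewal theorem [8];
3. prove convergence of the zero set, using regenerative sets, a comparison of the $T$ classes and an absolute continuity argument;
4. prove tightness, which is done in the companion note [5];
5. attach the excursions and their signs, following [7].

Operator renewal theorems [11] offer another approach to the first two stages, but they contain Doney's theorem as a special case. Skew Brownian limits are also known for Markov chains perturbed near a point, see [16, 17]. Those results concern chains with prescribed transitions, with no Gibbs weight or endpoint constraint.

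Here Proposition 3.2 replaces the first two stages and Proposition 4.2 replaces the other three. Both come from the same decomposition, and each treats $\delta^\omega<1$ and $\delta^\omega=1$ together. We use no result about polymer models. The classical facts we quote are listed in Section 2.3.

Several ideas are borrowed.

- The matrix encoding of Section 2 and the replacement argument of Section 5.1 come from [4]. So does the passage from constrained to free paths through the last zero.
- Bounding a path by summing over the heights of its excursions is an idea from [5].
- Identity (3.2) is the derivative of the renewal equation. Differentiating generating functions is an old device in that subject, see for example [6].
- The decomposition of the Brownian bridge around a uniform time is known, see Aldous and Pitman [2]. We rederive what we need of it.
- The contraction method is due to Rösler [18]. Neininger and Sulzbach [15] developed it on path space and used it to prove Donsker's theorem. Albenque and Goldschmidt [1] studied a fixed point equation for the Brownian tree with the same Dirichlet weights as ours.

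### 1.4. Outline of the paper

Section 2 defines the parameters. Section 3 finds the limit law of the marked excursion, together with the asymptotics of the partition function. Section 4 derives the contraction estimate, and Section 5 proves Theorem 1.1. The Appendix contains a moment bound for the unperturbed walk.

## 2. The parameters and some classical facts

### 2.1. Excursion weights and the order parameter

Give a path of length $N$ the *weight* equal to its $\mathbf P$-probability times $\exp(\mathcal H_N-\sum_{n\le N}\omega^{(+1)}_n)$. The polymer measures are proportional to these weights, and we call the normalizing constants $Z^{\mathrm c}_N$ and $Z^{\mathrm f}_N$. The weight is a product over bonds of factors depending only on $([n],S_{n-1},S_n)$. Hence a piece of path also has a weight, once the class of its starting time is given.

An *excursion* is a piece of path between consecutive zeros. We count a flat step at level zero as a positive excursion of length one. Let $\tau$ be the first return time of $S$ to zero and $K(\ell):=\mathbf P(\tau=\ell)$. By periodicity, there is a matrix $\Sigma$ such that

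$$
\sum_{n=k+1}^{k+\ell}\big(\omega^{(-1)}_n-\omega^{(+1)}_n\big)=-\ell h+\Sigma_{[k],[k+\ell]} .
$$

Set $w^+_{\alpha\eta}(\ell):=1$ and $w^-_{\alpha\eta}(\ell):=\exp(-\ell h+\Sigma_{\alpha\eta})$.

For $\ell\in\eta-\alpha$ and $s=\pm$, let $M^s_{\alpha\eta}(\ell)$ be the total weight of the excursions of length $\ell$ and sign $s$ that start at a given time of class $\alpha$. Explicitly,

$$
M^s_{\alpha\eta}(\ell)=\tfrac12K(\ell)\,e^{\omega^{(0)}_\eta}\,w^s_{\alpha\eta}(\ell)\qquad(\ell\ge2),
$$

while $M^+_{\alpha\eta}(1)=K(1)\exp(\omega_\eta^{(0)}+\widetilde\omega_\eta^{(0)}-\omega_\eta^{(+1)})$ and $M^-_{\alpha\eta}(1)=0$. Similarly, the paths of length $\ell\ge1$ that leave zero on side $s$ and do not return have total weight

$$
\widetilde M^s_{\alpha\eta}(\ell)=\tfrac12\mathbf P(\tau>\ell)\,w^s_{\alpha\eta}(\ell).
$$

All these entries are set to zero when $\ell\notin\eta-\alpha$. An omitted sign means a sum over both signs, so $M=M^++M^-$.

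The matrix $B:=\sum_{\ell\ge1}M(\ell)$ has finite positive entries, and the order parameter is

$$
\delta^\omega:=\text{the spectral radius of }B.\tag{2.1}
$$

### 2.2. The limiting sign probabilities

We have $K(\ell)\sim c_K\ell^{-3/2}$ with $c_K>0$ [10, XII.7], and so $\mathbf P(\tau>\ell)\sim2c_K\ell^{-1/2}$. Put $\chi^+_{\alpha\eta}:=1$ and $\chi^-_{\alpha\eta}:=e^{\Sigma_{\alpha\eta}}\mathbf 1_{\{h=0\}}$. As $\ell\to\infty$ in $\eta-\alpha$,

$$
\ell^{3/2}M^s_{\alpha\eta}(\ell)\to L^s_{\alpha\eta}:=\tfrac12c_Ke^{\omega^{(0)}_\eta}\chi^s_{\alpha\eta},\qquad
\ell^{1/2}\widetilde M^s_{\alpha\eta}(\ell)\to\widetilde L^s_{\alpha\eta}:=c_K\chi^s_{\alpha\eta}.\tag{2.2}
$$

Let the row $\zeta$ and the column $\xi$ be positive left and right Perron–Frobenius eigenvectors of $B$. Define a matrix with positive entries by

$$
R:=(\mathrm{Id}-B)^{-1}\quad\text{if }\delta^\omega<1,\qquad
R:=\frac{\xi\zeta}{\zeta L\xi}\quad\text{if }\delta^\omega=1.\tag{2.3}
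$$

In both regimes we set

$$
\mathsf p_{\alpha,\eta}:=\frac{[RL^+R]_{\alpha\eta}}{[RLR]_{\alpha\eta}},\qquad
\mathsf q_\eta:=\frac{[R\widetilde L^+]_{0\eta}}{[R\widetilde L]_{0\eta}}.\tag{2.4}
$$

When $\delta^\omega=1$ the matrix $R$ has rank one, and for all $\alpha,\eta$

$$
\mathsf p_{\alpha,\eta}=\mathsf p:=\frac{\zeta L^+\xi}{\zeta L\xi}.\tag{2.5}
$$

**Remark 2.1.** These values agree with formulas (5.5), (5.7), (5.17) and (5.19) of [4]. They all equal $1$ if $h>0$, and they all equal $1/2$ if $h=0$ and $\Sigma\equiv0$. In those cases the limits in Theorem 1.1 do not depend on $\eta$.

### 2.3. Classical facts

We write $\|\cdot\|$ for the uniform norm and $\Rightarrow$ for convergence in law. The letters $c,C$ denote positive constants that may depend on $p$ and $\omega$. Besides the Perron–Frobenius theorem and Doob's inequality, we use the following.

**(F1)** *Local limit theorem* [10, XV.5]. For $n\ge1$ we have $\sup_x\mathbf P(S_n=x)\le Cn^{-1/2}$ and $\mathbf P(S_n=-1)\ge cn^{-1/2}$.

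**(F2)** *Invariance principles for the unperturbed walk* [14, 13, 3]. Under $\mathbf P(\cdot\mid S_n=0)$ we have $X^n\Rightarrow\beta$. Let $\mathbf e_n$ and $\mathbf m_n$ have the laws of $|X^n|$ under $\mathbf P(\cdot\mid\tau=n)$ and $\mathbf P(\cdot\mid\tau>n)$. Then $\mathbf e_n\Rightarrow\mathbf e$ and $\mathbf m_n\Rightarrow\mathbf m$.

**(F3)** *Continuity theorem* [10, XIII.1]. Suppose the Laplace transforms of measures $\mu_n$ on $[0,\infty)$ converge on $(0,\infty)$ to the finite Laplace transform of $\mu$, and $\mu(\{1\})=0$. Then the restrictions of $\mu_n$ to $[0,1]$ converge weakly to that of $\mu$.

**(F4)** *Wasserstein distance* [20, Chapter 6]. Let $W(Y,V):=\inf(\mathbb E\|Y-V\|^2)^{1/2}$, the infimum being over couplings. It is attained, and $W$ is a metric on laws on $C([0,1])$ with finite second moment. Convergence in $W$ implies weak convergence. The converse holds for sequences with $\sup_n\mathbb E\|Y_n\|^4<\infty$.

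**(F5)** *Cycle lemma* [9]. If $m$ steps in $\{-1,0,1\}$ sum to $-1$, then exactly one of their $m$ cyclic shifts gives a path that first reaches $-1$ at time $m$.

## 3. The marked excursion and the partition function

### 3.1. The basic identity

Let $Z(n):=\sum_{k\ge0}M^{*k}(n)$, where $*$ is convolution of matrix sequences and $Z(0)=\mathrm{Id}$. For $n\in\eta-\alpha$, the entry $Z_{\alpha\eta}(n)$ is the total weight of the paths of length $n$ from $0$ to $0$ that start at a given time of class $\alpha$. The other entries vanish. Normalizing these weights defines the *constrained polymer of length $n$ started in $\alpha$*. For $\alpha=0$ it is $\mathbf P^{\mathrm c}_{n,\omega}$.

Choose one of its $n$ bonds uniformly, independently of the path, and mark the excursion containing it. Let $\Lambda_n$ and $\theta_n$ be the length and sign of this excursion, and let $I_n$ and $J_n$ be the numbers of bonds before and after it. A given excursion of length $\ell$ is marked with probability $\ell/n$. So, for $i+\ell+j=n\in\eta-\alpha$,

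$$
\mathbb P(I_n=i,\ \Lambda_n=\ell,\ J_n=j,\ \theta_n=s)=\frac{\ell\,[Z(i)M^s(\ell)Z(j)]_{\alpha\eta}}{n\,Z_{\alpha\eta}(n)}.\tag{3.1}
$$

Summing gives

$$
nZ(n)=\sum_{i+\ell+j=n}\ell\,Z(i)M(\ell)Z(j).\tag{3.2}
$$

We set $\Delta_n:=(I_n,\Lambda_n,J_n)/n$, a point of the simplex $\mathcal D:=\{(x,y,z)\in[0,1]^3:x+y+z=1\}$.

For the rest of this section $\delta^\omega\le1$. The following notation lets us treat the two regimes together.

| | $\delta^\omega<1$ | $\delta^\omega=1$ |
|---|---|---|
| $a_n$ | $1$ | $n^{1/2}$ |
| $b_n:=a_n^2n^{-3/2}$ | $n^{-3/2}$ | $n^{-1/2}$ |
| measure $\mu$ on $[0,\infty)$ | unit mass at $0$ | $\frac{T}{2\pi}x^{-1/2}\,dx$ |
| random point $\Delta$ of $\mathcal D$ | $(0,1,0)$ | Dirichlet$(\frac12,\frac12,\frac12)$ |
| $\kappa$ | $1$ | $T^2/(2\pi)$ |

This Dirichlet law has density $(2\pi)^{-1}(xyz)^{-1/2}$ with respect to $dx\,dz$. Hence in both cases, for continuous $f$ and with $y=1-x-z$,

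$$
\iint_{x+z<1}f(x,y,z)\,y^{-1/2}\,\mu(dx)\mu(dz)=\kappa\,\mathbb E f(\Delta).\tag{3.3}
$$

For a nonnegative matrix $A$, let $|A|$ be the sum of its entries. Note that $|AA'|\le|A||A'|$.

### 3.2. An averaged estimate

Let $\mu_n$ be the matrix-valued measure with mass $Z(i)/a_n$ at $i/n$, for each $i\ge0$.

**Lemma 3.1.** *Entry by entry, $\mu_n\to R\mu$ weakly on $[0,1]$. In particular $\sum_{i\le n}|Z(i)|\le Ca_n$.*

*Proof.* For $\lambda>0$ let $\widehat M(\lambda):=\sum_\ell e^{-\lambda\ell}M(\ell)$, and define $\widehat Z(\lambda)$ likewise. Since $\widehat M(\lambda)\le e^{-\lambda}B$ entrywise,

$$
\widehat Z(\lambda)=\sum_{k\ge0}\widehat M(\lambda)^k=(\mathrm{Id}-\widehat M(\lambda))^{-1}.
$$

By (F3), it suffices to show that $a_n^{-1}\widehat Z(\lambda/n)\to R\int e^{-\lambda x}\mu(dx)$. For $\delta^\omega<1$ this is immediate, because $\widehat M(\lambda/n)\to B$.

Let $\delta^\omega=1$. By (2.2) and a Riemann sum of mesh $\lambda T$, as $\lambda\downarrow0$,

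$$
\frac{B-\widehat M(\lambda)}{\sqrt\lambda}=\frac1{\sqrt\lambda}\sum_\ell(1-e^{-\lambda\ell})M(\ell)\longrightarrow\frac LT\int_0^\infty\frac{1-e^{-x}}{x^{3/2}}\,dx=\frac{2\sqrt\pi}{T}L .
$$

Thus $\mathrm{Id}-\widehat M(\lambda)=\mathrm{Id}-B+tL+o(t)$, where $t:=2\sqrt{\pi\lambda}/T$.

The matrix $\mathrm{Id}-B$ has rank $T-1$, and its kernels are spanned by $\xi$ and $\zeta$. Its adjugate is therefore $c_0\,\xi\zeta$ with $c_0\ne0$. Expanding the determinant to first order gives $\det(\mathrm{Id}-\widehat M(\lambda))=c_0t\,\zeta L\xi+o(t)$. By Cramer's rule, $t\widehat Z(\lambda)\to R$. So for fixed $\lambda>0$,

$$
n^{-1/2}\widehat Z(\lambda/n)\to\frac{T}{2\sqrt{\pi\lambda}}\,R=R\int e^{-\lambda x}\mu(dx).\qquad\square
$$

### 3.3. The sharp estimate

**Proposition 3.2.** *Let $\delta^\omega\le1$ and $\alpha,\eta\in\mathbb S$. As $n\to\infty$ in $\eta-\alpha$,*

$$
Z_{\alpha\eta}(n)\sim\kappa\,[RLR]_{\alpha\eta}\,b_n\qquad\text{and}\qquad(\Delta_n,\theta_n)\Rightarrow(\Delta,\theta),
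$$

*where $\theta$ is independent of $\Delta$ and equals $+$ with probability $\mathsf p_{\alpha,\eta}$.*

*Proof.* Let $\nu_n^s$ be the matrix-valued measure on $\mathcal D$ with mass $\ell Z(i)M^s(\ell)Z(j)/(nb_n)$ at $(i,\ell,j)/n$. By (3.2), $\nu_n=\nu_n^++\nu_n^-$ has total mass $Z(n)/b_n$. In view of (3.1), both claims follow once we show that, for continuous $f$,

$$
\int f\,d[\nu^s_n]_{\alpha\eta}\longrightarrow\kappa\,[RL^sR]_{\alpha\eta}\,\mathbb Ef(\Delta).\tag{3.4}
$$

Fix $\varepsilon\in(0,1/2]$.

*Step 1: long marked excursions.* With $y=1-x-z$, the definitions give

$$
\int_{y>\varepsilon}f\,d[\nu^s_n]_{\alpha\eta}
=\sum_{\gamma,\gamma'}\iint_{y>\varepsilon}\frac{f(x,y,z)}{\sqrt y}\,(ny)^{3/2}M^s_{\gamma\gamma'}(ny)\,[\mu_n]_{\alpha\gamma}(dx)\,[\mu_n]_{\gamma'\eta}(dz).
$$

On the support of the product measure we have $nx\in\gamma-\alpha$ and $nz\in\eta-\gamma'$, hence $ny\in\gamma'-\gamma$. By (2.2), the factor $(ny)^{3/2}M^s_{\gamma\gamma'}(ny)$ tends to $L^s_{\gamma\gamma'}$ there, uniformly for $y>\varepsilon$. The line $y=\varepsilon$ is null for $\mu\otimes\mu$. So Lemma 3.1 and (3.3) yield

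$$
\int_{y>\varepsilon}f\,d[\nu^s_n]_{\alpha\eta}\longrightarrow\kappa\,[RL^sR]_{\alpha\eta}\,\mathbb E\big[(f\mathbf 1_{\{y>\varepsilon\}})(\Delta)\big].\tag{3.5}
$$

*Step 2: short marked excursions.* Let $A_n:=\max_{1\le k\le n}|Z(k)|/b_k$. If $\ell\le\varepsilon n$, then one of $i,j$ is at least $n/4$, and the corresponding factor $Z$ has norm at most $8A_nb_n$. Sum over $\ell$ and over the other index. By Lemma 3.1, (2.2) and $a_n\le\sqrt n$,

$$
|\nu_n(y\le\varepsilon)|\le\frac{16A_n}{n}\sum_{k\le n}|Z(k)|\sum_{\ell\le\varepsilon n}\ell\,|M(\ell)|
\le\frac{C_1A_na_n\sqrt{\varepsilon n}}{n}\le C_1\sqrt\varepsilon\,A_n,\tag{3.6}
$$

where $C_1$ depends on neither $n$ nor $\varepsilon$.

*Step 3: conclusion.* First choose $\varepsilon$ so that $C_1\sqrt\varepsilon\le1/2$. By (3.5) with $f=1$, applied to every entry, $|\nu_n(y>\varepsilon)|$ is bounded by a constant $C_2$. Therefore $|Z(k)|/b_k\le C_2+A_k/2$ for all $k\ge1$. Taking the maximum over $k\le n$ gives $A_n\le2C_2$.

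Now let $\varepsilon$ be arbitrary again. Then (3.6) gives $|\nu_n(y\le\varepsilon)|\le2C_1C_2\sqrt\varepsilon$ for all $n$. The middle coordinate of $\Delta$ is almost surely positive, so letting $\varepsilon\downarrow0$ in (3.5) proves (3.4). $\square$

**Remark 3.3.** For $\alpha=0$, the first claim is parts (1) and (2) of [4, Theorem 1.2], with the same constants. The sharp asymptotics for $\delta^\omega>1$ will not be needed.

## 4. A contraction estimate for the polymer measure

### 4.1. Cutting and gluing paths

Let $x_1,\dots,x_k\ge0$ sum to $1$. Let $f_1,\dots,f_k\in C([0,1])$ vanish at $0$, and extend each of them by its endpoint values outside $[0,1]$. Their concatenation with Brownian scaling is

$$
\mathcal C(x;f_1,\dots,f_k)(t):=\sum_{r:\,x_r>0}\sqrt{x_r}\,f_r\Big(\frac{t-x_1-\dots-x_{r-1}}{x_r}\Big),\qquad t\in[0,1].
$$

This map is jointly continuous in $(x,f_1,\dots,f_k)$. Indeed, the $r$-th term is continuous where $x_r>0$ by uniform continuity of $f_r$, and its norm $\sqrt{x_r}\|f_r\|$ vanishes as $x_r\to0$. If all the paths also vanish at $1$, the terms live on disjoint intervals, and so

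$$
\|\mathcal C(x;f_1,\dots,f_k)-\mathcal C(x;g_1,\dots,g_k)\|^2=\max_r x_r\|f_r-g_r\|^2.\tag{4.1}
$$

Let $Y_{n,\alpha}$ be the rescaled path $X^n$ of the constrained polymer of length $n$ started in $\alpha$, with $Y_{0,\alpha}:=0$. Weights factorize at zeros, and the energy of an excursion depends only on its endpoints and its sign. Cutting at the ends of the marked excursion therefore gives

$$
Y_{n,\alpha}\overset d=\mathcal C\big(\Delta_n;\,Y',\,\theta_n\mathbf e_{\Lambda_n},\,Y''\big).\tag{4.2}
$$

Here, given $(I_n,\Lambda_n,J_n,\theta_n)=(i,\ell,j,s)$, the paths $Y'$, $\mathbf e_{\Lambda_n}$, $Y''$ are independent and distributed as $Y_{i,\alpha}$, $\mathbf e_\ell$, $Y_{j,\alpha+[i+\ell]}$.

**Lemma 4.1.** *We have $\sup_\ell\mathbb E\|\mathbf e_\ell\|^4<\infty$ and $\sup_{n,\alpha}\mathbb E\|Y_{n,\alpha}\|^4<\infty$.*

*Proof.* The first bound is proved in the Appendix. For the second, condition on the excursion lengths $\ell_1,\ell_2,\dots$, which sum to $n$. Bound the maximum over excursions by the sum. The conditional expectation of $\|Y_{n,\alpha}\|^4$ is then at most

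$$
\sum_r(\ell_r/n)^2\,\mathbb E\|\mathbf e_{\ell_r}\|^4\le\sup_\ell\mathbb E\|\mathbf e_\ell\|^4.\qquad\square
$$

### 4.2. The contraction

Let $\delta^\omega\le1$, and let $V$ be a random continuous path with $V_0=V_1=0$ and $\mathbb E\|V\|^4<\infty$. For $u\in[0,1]$ define

$$
\Psi_u(V):=\mathcal C\big(\Delta;\,V',\,\mathbf e^{(u)},\,V''\big),
$$

where $V',V''$ are copies of $V$ and the four arguments are independent. Set also

$$
d_k:=\max_\alpha W(Y_{k,\alpha},V),\qquad D(V):=\limsup_{k\to\infty}d_k .
$$

By Lemma 4.1, the sequence $(d_k)$ is bounded.

**Proposition 4.2.** *Let $\rho:=0$ if $\delta^\omega<1$ and $\rho:=2/3$ if $\delta^\omega=1$. For all $\alpha,\eta\in\mathbb S$,*

$$
\limsup_{n\to\infty,\ n\in\eta-\alpha}W\big(Y_{n,\alpha},\Psi_{\mathsf p_{\alpha,\eta}}(V)\big)\le\sqrt\rho\;D(V).
$$

*Proof.* Replace the two outer pieces in (4.2) by independent copies of $V$, independent of everything else:

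$$
V^n:=\mathcal C\big(\Delta_n;\,V',\,\theta_n\mathbf e_{\Lambda_n},\,V''\big).
$$

By Proposition 3.2, $\Lambda_n\to\infty$ in probability. So by (F2), the conditional law of $\mathbf e_{\Lambda_n}$ given $(\Delta_n,\theta_n)$ tends in probability to the law of $\mathbf e$. Hence $(\Delta_n,\theta_n,\mathbf e_{\Lambda_n})$ converges in law to an independent triple $(\Delta,\theta,\mathbf e)$. Since $\mathcal C$ is continuous, $V^n\Rightarrow\Psi_{\mathsf p_{\alpha,\eta}}(V)$. The fourth moments of $\|V^n\|$ are bounded by Lemma 4.1, so (F4) gives

$$
W\big(V^n,\Psi_{\mathsf p_{\alpha,\eta}}(V)\big)\to0.\tag{4.3}
$$

Next we couple $Y_{n,\alpha}$ and $V^n$. Use the same $\Delta_n$ and the same middle piece for both. Given these, take $(Y',V')$ and $(Y'',V'')$ to be independent optimal couplings. The conditional law of $(V',V'')$ is always that of two independent copies of $V$, so $V^n$ has the required law. By (4.1),

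$$
W(Y_{n,\alpha},V^n)^2\le\mathbb E\Big[\frac{I_n}n\,d_{I_n}^2+\frac{J_n}n\,d_{J_n}^2\Big].
$$

For every $\varepsilon>0$ there is $C_\varepsilon$ with $k\,d_k^2\le k\,(D(V)^2+\varepsilon)+C_\varepsilon$ for all $k\ge0$. Also $\mathbb E[I_n+J_n]/n\to\rho$ by Proposition 3.2, since each Dirichlet coordinate has mean $1/3$. Thus $\limsup W(Y_{n,\alpha},V^n)^2\le\rho\,D(V)^2$. The claim follows from (4.3) and the triangle inequality. $\square$

## 5. Proof of Theorem 1.1

### 5.1. The localized regime ($\delta^\omega>1$)

Write $z(k,n):=Z_{[k],[k+n]}(n)>0$. By continuity, the positive matrix $\widehat M(\lambda)$ has spectral radius greater than $1$ for some $\lambda>0$. For this $\lambda$,

$$
\sum_ne^{-\lambda n}Z_{00}(n)=\sum_k[\widehat M(\lambda)^k]_{00}=\infty .
$$

So some positive multiple $n_0$ of $T$ satisfies $z(0,n_0)=e^{rn_0}$ with $r>0$. Force a path on $[k,k+n]$ to vanish at all multiples of $n_0$. This leaves at least $n/n_0-2$ full blocks and at most two shorter ones, whose weights range over a finite set of positive numbers. Hence

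$$
z(k,n)\ge c\,e^{rn}\qquad\text{for all }k,n\ge0 .
$$

Consider the event that $[k,k+\ell]$ carries an excursion, or carries the final stretch after the last zero. Compare it with the event $\{S_k=S_{k+\ell}=0\}$. The weights outside $[k,k+\ell]$ are the same. Inside, they are at most $|M(\ell)|+|\widetilde M(\ell)|\le C$ for the first event and equal to $z(k,\ell)$ for the second. So the first event has probability at most $Ce^{-r\ell}$ under either polymer measure.

The height of such a stretch is at most its length. Summing over $k$ and $\ell$,

$$
\mathbf P^a_{N,\omega}\Big(\max_{n\le N}|S_n|>N^{1/4}\Big)\le CN\exp(-rN^{1/4})\to0,\qquad a=\mathrm c,\mathrm f .
$$

This proves part (3).

### 5.2. The strictly delocalized regime ($\delta^\omega<1$), constrained endpoint

Apply Proposition 4.2 with $\alpha=0$ and $V=0$. Here $\rho=0$ and $\Delta=(0,1,0)$, so $\Psi_u(V)=\mathbf e^{(u)}$. We get $W(Y_{N,0},\mathbf e^{(\mathsf p_{0,\eta})})\to0$ along $[N]=\eta$, which is the constrained half of part (1).

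### 5.3. The critical regime ($\delta^\omega=1$), constrained endpoint

The map $\Psi_u$ is the same for all critical charges. We claim that

$$
\Psi_u(\beta^{(u)})\overset d=\beta^{(u)}\qquad\text{for every }u\in[0,1].\tag{5.1}
$$

Consider first the charges $\omega\equiv0$. They have $T=1$, $B=\sum_\ell K(\ell)=1$ and $L^+=L^-$, so they are critical with $\mathsf p=1/2$. For these charges $D(\beta)=0$, by (F2), (F4) and Lemma 4.1. Proposition 4.2 shows that the rescaled walk bridges converge to $\Psi_{1/2}(\beta)$ as well as to $\beta$. This is (5.1) for $u=1/2$.

Now take absolute values on both sides of this identity, and give every excursion a new independent sign, equal to $+$ with probability $u$. The excursions of the concatenation are those of its three pieces, and the middle piece is a single excursion. So the two sides become $\Psi_u(\beta^{(u)})$ and $\beta^{(u)}$, which proves (5.1).

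Return to arbitrary critical charges and take $V=\beta^{(\mathsf p)}$. By (2.5) and (5.1), $\Psi_{\mathsf p_{\alpha,\eta}}(V)$ has the law of $V$ for all $\alpha,\eta$. Taking the maximum over $\alpha,\eta$ in Proposition 4.2 gives

$$
D(V)\le\sqrt{2/3}\;D(V).
$$

Since $D(V)$ is finite, it is zero. Thus $Y_{N,0}\Rightarrow\beta^{(\mathsf p)}$ as $N\to\infty$, with no restriction on $[N]$. This is the constrained half of part (2).

### 5.4. The free endpoint ($\delta^\omega\le1$)

Let $G_N$ be the last zero of $S$ in $\{0,\dots,N\}$. Let $\widetilde\theta_N$ be the sign of $S_N$, taken to be $+$ if $S_N=0$. With the conventions $\widetilde M^+(0):=\mathrm{Id}$ and $\widetilde M^-(0):=0$, we have for $[N]=\eta$

$$
\mathbf P^{\mathrm f}_{N,\omega}(G_N=g,\ \widetilde\theta_N=s)=\frac{[Z(g)\widetilde M^s(N-g)]_{0\eta}}{Z^{\mathrm f}_N}.
$$

We claim that, for $f\in C([0,1])$,

$$
\frac{\sqrt N}{a_N}\sum_{g=0}^Nf(g/N)\,[Z(g)\widetilde M^s(N-g)]_{0\eta}\longrightarrow[R\widetilde L^s]_{0\eta}\int_{[0,1)}\frac{f(x)}{\sqrt{1-x}}\,\mu(dx).\tag{5.2}
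$$

Fix $\varepsilon\in(0,1/2]$. By Lemma 3.1 and (2.2), the sum over $g<(1-\varepsilon)N$ converges to the right side restricted to $x<1-\varepsilon$. In the remaining terms, $|Z(g)|\le Cb_N$ by Proposition 3.2, and $|\widetilde M^s(\ell)|\le C(1+\ell)^{-1/2}$. They contribute at most

$$
C\|f\|\,\frac{\sqrt N}{a_N}\,b_N\sqrt{1+\varepsilon N}\le C\|f\|\sqrt{\varepsilon+1/N}.
$$

Letting $N\to\infty$ and then $\varepsilon\downarrow0$ proves (5.2).

Divide (5.2) by its sum over $s$ for $f=1$. This shows that $(G_N/N,\widetilde\theta_N)$ converges in law to an independent pair $(U,\widetilde\theta)$. The sign $\widetilde\theta$ is $+$ with probability $\mathsf q_\eta$, and the law of $U$ is proportional to $(1-x)^{-1/2}\mu(dx)$ on $[0,1)$. So $U=0$ if $\delta^\omega<1$, and $U$ has the arcsine law if $\delta^\omega=1$.

Cutting the path at $G_N$ gives

$$
X^N\overset d=\mathcal C\Big(\big(\tfrac{G_N}N,\,1-\tfrac{G_N}N\big);\ Y_{G_N,0},\ \widetilde\theta_N\mathbf m_{N-G_N}\Big),
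$$

where $\mathbf m_0:=0$ and the two pieces are independent given $(G_N,\widetilde\theta_N)$. In both regimes $N-G_N\to\infty$ in probability. By (F2), the conditional law of $\mathbf m_{N-G_N}$ therefore tends in probability to that of $\mathbf m$.

*If $\delta^\omega<1$*, replacing the first piece by $0$ changes the path by at most $C\,\mathbb E[G_N/N]\to0$ in mean square, by Lemma 4.1. Continuity of $\mathcal C$ then gives $X^N\Rightarrow\mathbf m^{(\mathsf q_\eta)}$.

*If $\delta^\omega=1$*, then also $G_N\to\infty$ in probability. By Section 5.3, the conditional law of the first piece tends in probability to that of $\beta^{(\mathsf p)}$. Hence

$$
X^N\Rightarrow\mathcal C\big((U,1-U);\,\beta^{(\mathsf p)},\,\mathbf m^{(\mathsf q_\eta)}\big),
$$

with $U$ and the two paths independent. By (1.1), this is $B^{(\mathsf p,\mathsf q_\eta)}$. The proof of Theorem 1.1 is complete. $\square$

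## Appendix: The height of an excursion

We prove the first bound of Lemma 4.1. Since $\mathbf e_1=0$, take $\ell\ge2$ and put $m:=\ell-1$.

Deleting the first step of a positive excursion of length $\ell$ leaves $m$ steps whose partial sums first reach $-1$ at time $m$. Start from a walk with law $\mathbf P(\cdot\mid S_m=-1)$ and apply the cyclic shift given by (F5). Every first passage sequence has exactly $m$ preimages, each with the same $\mathbf P$-probability as itself. So the shifted walk has the law of the shortened excursion. Its values are of the form $S_j-S_{j'}$ or $S_j-S_{j'}-1$. The height of the excursion is therefore stochastically at most

$$
1+2\max_{j\le m}|S_j|\qquad\text{under }\mathbf P(\cdot\mid S_m=-1).
$$

Let $k:=\lfloor m/2\rfloor$. Under this conditioning, the law of the first $k$ steps has a density with respect to $\mathbf P$ bounded by

$$
\frac{\sup_x\mathbf P(S_{m-k}=x)}{\mathbf P(S_m=-1)}\le C,
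$$

by (F1). The same holds for the last $k$ steps read backwards. Every $j\le m$ is within distance $k$ of $0$ or of $m$. So Doob's inequality and $\mathbf E S_k^4\le3k^2$ give

$$
\mathbf E\Big[\max_{j\le m}S_j^4\,\Big|\,S_m=-1\Big]\le C\Big(1+\mathbf E\max_{j\le k}S_j^4\Big)\le Cm^2 .
$$

Dividing by $(2p\ell)^2$ yields $\mathbb E\|\mathbf e_\ell\|^4\le C$. $\square$
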